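\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{observation}{Observation}
\newtheorem{claimlabelled}{Claim}

\newcommand{\cL}{\mathsf{L}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cN}{\mathsf{N}}

\title{A Tight Bound for Unavoidable Patterns in Complete Simple Topological Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We prove that every simple drawing of the complete graph on $n$ vertices has $\Omega(\sqrt{\log n})$ vertices that induce, up to weak isomorphism, a complete convex geometric graph or a complete twisted graph. We also construct drawings for which this is best possible up to a constant factor. This determines the order of magnitude in the theorem of Pach, Solymosi, and T\'oth. The previous lower and upper bounds were $(\log n)^{1/4-o(1)}$, due to Suk and Zeng, and $O(\log n)$.

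\keywords{Topological graph \and Unavoidable patterns \and Ramsey theory.}
\end{abstract}

\section{Introduction}

A \emph{simple topological graph} is a drawing of a graph in the plane, or on the sphere, in which the edges are Jordan arcs with no vertex in their interiors, and any two edges have at most one common point, which is a shared endpoint or a proper crossing. Two such drawings are \emph{weakly isomorphic} if some isomorphism of the underlying graphs preserves which pairs of edges cross and which do not.

Two drawings of $K_m$ play a special role. In the \emph{complete convex geometric graph} $C_m$, the vertices are in convex position and the edges are segments. In the \emph{complete twisted graph} $T_m$ of Harborth and Mengersen \cite{HM}, the vertices can be numbered so that two edges with four distinct endpoints cross exactly when the intervals that they span are nested. Pach, Solymosi, and T\'oth \cite{pst} extended the Erd\H os--Szekeres theorem \cite{es} by finding $C_m$ or $T_m$, with $m=\Omega(\log^{1/8}n)$, in any complete simple topological graph on $n$ vertices. Analogous results are known for bipartite and multipartite graphs \cite{bps,kstz} and for drawings that are not simple \cite{wz}. For the original problem, the best bound that we are aware of is the following \cite{sz}.

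\begin{theorem}[Suk--Zeng]\label{old}
In any complete simple topological graph on $n$ vertices, some $m\geq(\log n)^{1/4-o(1)}$ vertices induce a subgraph weakly isomorphic to $C_m$ or $T_m$.
\end{theorem}

Our main result raises the exponent to $1/2$.

\begin{theorem}\label{main}
In any complete simple topological graph on $n$ vertices, some $m\geq\Omega(\sqrt{\log n})$ vertices induce a subgraph weakly isomorphic to $C_m$ or $T_m$.
\end{theorem}

\noindent The known constructions, namely point sets without large convex polygons and random two-page drawings, only give $m=O(\log n)$ (see \cite{sz}). We show that the logarithmic bound of the geometric case fails for topological graphs, and that Theorem~\ref{main} is tight.

\begin{theorem}\label{tight}
For every $n\geq2$, there is a complete simple topological graph on $n$ vertices with no subgraph weakly isomorphic to $C_m$ or $T_m$, where $m=24\lceil\sqrt{\log n}\,\rceil$.
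\end{theorem}

Every tree on $m$ vertices has a crossing-free copy in $C_m$ and in $T_m$ (see \cite{pst,sz}). Hence Theorem~\ref{main} has the following consequence.

\begin{corollary}
For some absolute constant $c>0$, every tree on at most $c\sqrt{\log n}$ vertices has a crossing-free copy in every complete simple topological graph on $n$ vertices.
\end{corollary}

A key step towards Theorem~\ref{main} is that drawings with $x$-monotone edges behave almost like point sets.

\begin{theorem}\label{xmono}
In any complete simple topological graph on $n$ vertices whose edges are $x$-monotone, some $m\geq(\log n)^{1-o(1)}$ vertices induce a subgraph weakly isomorphic to $C_m$.
\end{theorem}

We use the coloring of triples from \cite{pst} and a transitivity lemma from \cite{sz}. Both are recalled in Section~\ref{sec:colors}. Theorems~\ref{xmono}, \ref{main}, and \ref{tight} are proved in Sections~\ref{sec:mono}, \ref{sec:main}, and \ref{sec:construction}, respectively, and Section~\ref{sec:construction} can be read directly after Section~\ref{sec:colors}. Logarithms are binary. We often use Mirsky's theorem that a poset of height $h$ is a union of $h$ antichains. In particular, a sequence of distinct numbers with no increasing subsequence longer than $h$ splits into at most $h$ decreasing subsequences.

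\section{Colored Triples and Rotations}\label{sec:colors}

Let $G$ be a complete simple topological graph. The \emph{rotation} at a vertex is the clockwise cyclic order of its edges, written as a cyclic order of the other vertices. Fix a \emph{root} $v_0$, and cut its rotation anywhere to obtain a linear order $\prec$ on the other vertices. From now on, vertex sets do not contain the root. For $v\neq v_0$, let $<_v$ be the linear order obtained by cutting the rotation at $v$ at the entry $v_0$. For sets, $A\prec B$ means that every element of $A$ precedes every element of $B$. Maxima and minima of vertex sets refer to $\prec$. A set is \emph{increasing at $v$} if $<_v$ agrees with $\prec$ on it, and \emph{decreasing at $v$} if $<_v$ reverses $\prec$ on it.

A simple drawing of $K_4$ has at most one crossing. As in \cite{pst}, we color each triple $u\prec v\prec w$ by
\[
\chi(u,v,w)=\begin{cases}
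\cL&\text{if $v_0u$ crosses $vw$,}\\
\cM&\text{if $v_0v$ crosses $uw$,}\\
\cR&\text{if $v_0w$ crosses $uv$,}\\
\cN&\text{otherwise.}
\end{cases}
\]
The letters stand for left, middle, right, and none. These colors are called $100$, $010$, $001$, and $000$ in \cite{pst,sz}. For a color $c$, a \emph{$c$-clique} is a vertex set all of whose triples have color $c$.

\begin{lemma}[\cite{pst,sz}]\label{known}
\begin{enumerate}
\item An $\cM$- or $\cN$-clique of size $m$ induces a subgraph weakly isomorphic to $C_m$. An $\cL$- or $\cR$-clique of size $m$ induces one weakly isomorphic to $T_m$.
\item Let $c\in\{\cL,\cR\}$. If $y\prec u\prec v\prec w$ and $\chi(y,u,v)=\chi(u,v,w)=c$, then $\{y,u,v,w\}$ is a $c$-clique.
\end{enumerate}
\end{lemma}

\noindent Both $\cL$ and $\cR$ are thus transitive, and the cups--caps theorem for transitive colorings gives the following.

\begin{lemma}[\cite{es,fpss}]\label{LR}
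Any $4^m$ vertices whose triples all have color $\cL$ or $\cR$ contain an $\cL$- or $\cR$-clique of size $m$.
\end{lemma}

The only other topological input to Theorem~\ref{main} is the well-known list of rotation systems of $K_4$ (see \cite{kyncl13}), in the following form.

\begin{observation}\label{table}
For $u\prec v\prec w$, the orders at the three vertices are as follows. In particular, any two of them determine the color.
\[
\begin{array}{c|ccc}
\chi(u,v,w)\ &\ \text{at }u\ &\ \text{at }v\ &\ \text{at }w\ \\ \hline
\cM&\ v<_uw\ &\ u<_vw\ &\ u<_wv\ \\
\cN&w<_uv&u<_vw&v<_wu\\
\cL&w<_uv&w<_vu&u<_wv\\
\cR&v<_uw&w<_vu&v<_wu
\end{array}
\]
\end{observation}

\begin{proof}
Let $\Delta$ be the region to the right of the closed curve $v_0uvv_0$. The edge $v_0w$ starts outside $\Delta$, so $w\in\Delta$ exactly when the color is $\cR$. The edge $uw$ starts inside $\Delta$ exactly when $v<_uw$, and it crosses the boundary exactly when the color is $\cM$. This gives the first column. The edge $vw$ starts inside $\Delta$ exactly when $w<_vu$, and it crosses the boundary exactly when the color is $\cL$. This gives the second column. The third is the mirror image of the first.\qed
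\end{proof}

\begin{lemma}\label{four}
Let $y\prec u\prec v\prec w$, and put $a=\chi(y,u,v)$, $b=\chi(y,u,w)$, $c=\chi(y,v,w)$, and $d=\chi(u,v,w)$.
\begin{enumerate}
\item If $a=c=\cN$, then $d\in\{\cM,\cN\}$.
\item If $a=c=\cL$, then $d\in\{\cL,\cR\}$ and $b=\cL$.
\item If $a=c=\cR$, then $b=\cR$.
\item If $a=\cR$, and either $c=\cM$ or $b=c=\cN$, then $d=\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Observation~\ref{table} throughout. In part 1, we have $u<_vy<_vw$.

In part 2, we have $w<_vy<_vu$, so $d\in\{\cL,\cR\}$. Also $w<_yv<_yu$, so $b\in\{\cN,\cL\}$. If $b=\cN$, then $v<_uy<_uw$ and $u<_wy<_wv$, which gives $d=\cM$, a contradiction.

In part 3, we have $u<_yv<_yw$, so $b\in\{\cM,\cR\}$. If $b=\cM$, then $v<_uy<_uw$ and $v<_wy<_wu$. Hence $d=\cR$, contrary to Lemma~\ref{known}(2).

In part 4, we have $u<_vy<_vw$. If $b\in\{\cM,\cN\}$, then also $v<_uy<_uw$, so $d=\cM$. Otherwise $c=\cM$, and $u<_yv<_yw$ forces $b=\cR$. Then $u<_wy<_wv$, so again $d=\cM$.\qed
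\end{proof}

Call a vertex set \emph{monotone} if its triples have only the colors $\cM$ and $\cN$. For $u\prec v\prec w$ in a monotone set, we have
\begin{equation}\label{eq:mono}
\chi(u,v,w)=\cM\iff v<_uw\iff u<_wv.
\end{equation}

\begin{lemma}\label{glue}
Let $K$ and $K'$ be $\cM$-cliques with $\max K=\min K'=v$. If $\chi(u,v,w)=\cM$ for all $u\in K\setminus\{v\}$ and $w\in K'\setminus\{v\}$, then $K\cup K'$ is an $\cM$-clique. Within a monotone set, the same holds for the color $\cN$.
\end{lemma}

\begin{proof}
For $u\prec u'\prec v\prec w$ in $K\cup K'$, we have $u'<_uv<_uw$ and $u<_{u'}v<_{u'}w$, so $\chi(u,u',w)=\cM$. For the color $\cN$, we have $w<_uv<_uu'$ and apply (\ref{eq:mono}). Triples with two vertices after $v$ are symmetric.\qed
\end{proof}

The last lemma of this section finds a clique that can be extended in the middle in many ways.

\begin{lemma}\label{insert}
Let $k,s\geq1$. Let $V$ be a set of $n\geq n_0$ vertices, any $n_0$ of which contain an $\cM$-clique of size $(s+2)k$. Then there are $K^-,K^+\subset V$, each of size at least $k$, and at least $n^s/n_0^{s+2}$ sets $U\subset V$ of size $s$, such that $K^-\prec U\prec K^+$ and $K^-\cup U\cup K^+$ is an $\cM$-clique.
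\end{lemma}

\begin{proof}
Let $c_j$ count the $\cM$-cliques of size $j$ in $V$, and put $r=(s+2)k$. Double counting gives $c_r\geq\binom nr/\binom{n_0}r\geq(n/n_0)^r$, while $c_{2k}\leq n^{2k}$. So $c_{j+s}\geq c_jn^s/n_0^{s+2}$ for some $j\in\{2k,2k+s,\dots,r-s\}$. Delete the vertices in positions $k+1,\dots,k+s$ from each $\cM$-clique of size $j+s$, and let $K^-\cup K^+$ be the most frequent outcome.\qed
\end{proof}

\section{Monotone Sets}\label{sec:mono}

Let $f(p,q)$ be the logarithm of the least $n$ such that every monotone set of $n$ vertices, in any $G$, contains an $\cM$-clique of size $p$ or an $\cN$-clique of size $q$. It is finite by Ramsey's theorem. We need two estimates, one for $p$ much smaller than $q$ and one for $p=q$. The cups--caps theorem does not apply, because $\cM$ and $\cN$ need not be transitive.

\begin{lemma}\label{offdiag}
There is a constant $C_0\geq1$ such that $f(p,q)\leq p^{C_0}\sqrt q$ for all $p\geq2$ and $q\geq1$.
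\end{lemma}

\begin{proof}
We start with a way to join two $\cN$-cliques.

\begin{claimlabelled}\label{join}
Within a monotone set, let $K\prec K'$ be $\cN$-cliques, let $K$ be decreasing at a vertex $y\succ K$, and let $K'$ be decreasing at a vertex $x\prec K'$. If $w\leq_uy$ and $x\leq_wu$ for all $u\in K$ and $w\in K'$, then $K\cup K'$ is an $\cN$-clique.
\end{claimlabelled}

\noindent Indeed, for $u\prec u'$ in $K$ and $w\in K'$, we have $w\leq_uy<_uu'$ by (\ref{eq:mono}). For $u\in K$ and $w\prec w'$ in $K'$, we have $w<_{w'}x\leq_{w'}u$. Both triples therefore have color $\cN$.

Let $q\geq2$ and $h=\lceil q/2\rceil$. We first show that
\begin{equation}\label{eq:base}
f(4,q)\leq f(4,h)+\log(32q^3).
\end{equation}
Put $r=8q^2$ and $n_1=2^{f(4,h)}$. Suppose that a monotone set of size $4rqn_1$ has no $\cM$-clique of size $4$ and no $\cN$-clique of size $q$. Split it into halves $A\prec B$, and sample $r$ vertices from each half, uniformly and independently. For $u\in A$, let $y(u)$ be the $<_u$-largest sampled vertex of $B$. For $w\in B$, let $x(w)$ be the $<_w$-smallest sampled vertex of $A$. Call $(u,w)\in A\times B$ \emph{bad} if $y(u)<_uw$ or $u<_wx(w)$. The expected proportion of bad pairs is at most $2/(r+1)$, and we fix samples for which the proportion is at most this.

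A subset of $A$ that is increasing at some $y\in B$ has no triple of color $\cM$, since $y$ would extend it to an $\cM$-clique. Such a subset thus has size less than $q$. It follows that $A$ splits into at most $rq$ parts, such that on each part $y(u)$ is a fixed vertex at which the part is decreasing. From each part, remove disjoint $\cN$-cliques of size $h$ until fewer than $n_1$ vertices remain. These cliques cover at least half of $A$. Do the same in $B$, using $x(w)$. The average number of bad pairs between a clique from $A$ and a clique from $B$ is at most $8h^2/(r+1)<1$. So some two of these cliques satisfy Claim~\ref{join}. Their union has size at least $q$, and this contradiction proves (\ref{eq:base}).

Next, for $p\geq5$ and $k=\lfloor p/5\rfloor$, we show that
\begin{equation}\label{eq:step}
f(p,q)\leq f(p,h)+40f(p-k,q).
\end{equation}
Put $n_0=2^{f(p-k,q)}\geq2$. Suppose that a monotone set of size $n=n_0^{40}2^{f(p,h)}$ has no $\cM$-clique of size $p$ and no $\cN$-clique of size $q$. Since $p-k\geq4k$, Lemma~\ref{insert} with $s=2$ gives $K^-$, $K^+$, and at least $n^2/n_0^4$ pairs $U$. Let $S$ be the union of these pairs, and let $x=\max K^-$ and $y=\min K^+$. Each of the pairs is increasing at both $x$ and $y$.

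Now put $r=3n_0^4$. In each of the orders $\prec$, $<_x$, and $<_y$, cut $S$ into at most $r$ intervals of size at most $\lceil n/r\rceil$. At most $3n^2/(2r)=n^2/(2n_0^4)$ pairs lie within an interval. The common refinement of the three partitions has at most $r^3$ parts, so some two parts $A,B$ are joined by at least $n^2/(2n_0^4r^6)$ of the remaining pairs $U$. Then $|A|,|B|\geq n/n_0^{39}$, and we may assume that $A$ precedes $B$ in all three orders. By (\ref{eq:mono}), we have $w<_uy$ and $x<_wu$ for all $u\in A$ and $w\in B$.

By Lemma~\ref{glue}, an $\cM$-clique in $A$ that is increasing at $y$ forms an $\cM$-clique together with $K^+$, so it has size less than $p-k$. Hence every subset of $A$ that is increasing at $y$ has size less than $n_0$, and some subset of size at least $n/n_0^{40}$ is decreasing at $y$. This subset contains an $\cN$-clique of size $h$. Symmetrically, $B$ contains an $\cN$-clique of size $h$ that is decreasing at $x$. Claim~\ref{join} gives a contradiction, which proves (\ref{eq:step}).

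Finally, $f(p,1)=0$, and (\ref{eq:base}) gives $f(4,q)=O(\log^2q)$. This settles $p\leq4$ for large $C_0$. In (\ref{eq:step}), we have $h\leq2q/3$ and $p-k\leq8p/9$. The lemma follows by induction once $\sqrt{2/3}+40(8/9)^{C_0}\leq1$.\qed
\end{proof}

\begin{lemma}\label{diag}
For every $\varepsilon>0$, we have $f(m,m)=O_\varepsilon(m^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
Let $m\geq3$, $2\leq k\leq m$, and $s=\lceil2m/k\rceil+1$. We will show that
\begin{equation}\label{eq:rec}
f(m,m)\leq O(\log^8m)\cdot\bigl(k^2m+kf(s,s)\bigr),
\end{equation}
with an absolute implied constant. The lemma then follows by induction on $m$. Indeed, let $\varepsilon\leq1$ and $k=\lceil m^{\varepsilon/3}\rceil$, so that $s\leq4m/k<m$ for large $m$. If $f(s,s)\leq Cs^{1+\varepsilon}$ with $C\geq1$, then the right side of (\ref{eq:rec}) is at most $O(\log^8m)(k^2m+16Cm^{1+\varepsilon}k^{-\varepsilon})$. This is at most $Cm^{1+\varepsilon}$ when $m$ is large in terms of $\varepsilon$ alone.

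Put $\ell=\lceil\log m\rceil$ and $D=\lceil1000\ell^7(k^2m+kf(s,s))\rceil$. By Lemma~\ref{offdiag}, $\log D=O(\log m)$. So it suffices to derive a contradiction from a monotone set $V$ of size $(16D^2)^D$ with no $\cM$- or $\cN$-clique of size $m$.

Here is the plan. By a two-sided version of the Erd\H os--Rado process \cite{er}, we build a binary tree of depth $D$ whose leaves are vertices. Each internal node receives a rectangle in the unit square, and the relative positions of the rectangles control the colors of triples. We then show that, along some path of the tree, the rectangles cannot concentrate on a line, on an increasing chain of boxes, or on a decreasing chain of boxes. This leaves no room for $D$ rectangles.

\medskip\noindent\emph{The tree.}
A node $\nu$ at depth $i$ carries subsets $X_\nu\prec S_\nu\prec Y_\nu$ of $V$, with $|X_\nu|+|Y_\nu|=i$ and $|S_\nu|\geq(16D^2)^{D-i}$. The elements of $X_\nu$ have distinct \emph{values} in $(0,1)$, and for every $v\in S_\nu$, the order $<_v$ on $X_\nu$ is the order of the values. These values cut $(0,1)$ into open intervals, the \emph{gaps} of $X_\nu$. Thus, for $v\in S_\nu$, any other vertex of $S_\nu$ lies in a well-defined gap of $X_\nu$ with respect to $<_v$. The same holds for $Y_\nu$. The top node carries $\emptyset,V,\emptyset$.

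Suppose $i<D$. We find $A\prec B$ in $S_\nu$, each of size at least $|S_\nu|/(16D^2)$, together with a gap $I_\nu$ of $X_\nu$ and a gap $J_\nu$ of $Y_\nu$, such that for all $u\in A$ and $w\in B$,
\begin{equation}\label{eq:gaps}
\text{$u$ lies in $I_\nu$ with respect to $<_w$, and $w$ lies in $J_\nu$ with respect to $<_u$.}
\end{equation}
Start with any $A\prec B$ of size at least $|S_\nu|/4$ each. Given $x\in X_\nu$, we can discard at most half of $A$ and half of $B$ so that one of them precedes the other in $<_x$. To do so, cut $<_x$ as soon as half of one of the sets has appeared. By (\ref{eq:mono}), the comparison of $x$ with $u$ in $<_w$ is then the same for all $(u,w)\in A\times B$. A binary search through $X_\nu$ determines $I_\nu$ after at most $\lceil\log D\rceil$ such steps, and a binary search through $Y_\nu$ determines $J_\nu$. In total, the sets shrink by a factor of at most $(2D)^2$.

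The left child of $\nu$ carries $X_\nu,A,Y_\nu\cup\{y\}$, where $y\in B$ is arbitrary and its value is the midpoint of $J_\nu$. The right child carries $X_\nu\cup\{x\},B,Y_\nu$, where $x\in A$ is arbitrary and its value is the midpoint of $I_\nu$. By (\ref{eq:gaps}), the children have the required properties. We identify each leaf $\nu$ with one vertex of $S_\nu$, and write $u\wedge v$ for the lowest common ancestor of two leaves.

\begin{claimlabelled}\label{depth}
Every gap is a dyadic interval of length at least $2^{2-2m}$.
\end{claimlabelled}

\begin{proof}
A gap of $X_\nu$ of length $2^{-j}$ arises from $(0,1)$ by $j$ successive halvings, caused by vertices $x_1\prec\dots\prec x_j$. For $a<b<c$, the order $<_{x_c}$ compares $x_a$ and $x_b$ by their values. Hence $\chi(x_a,x_b,x_c)$ is $\cM$ if the upper half was kept in the $a$-th halving, and $\cN$ otherwise. So the $x_a$ split into an $\cM$-clique and an $\cN$-clique, and $j\leq2m-2$. The argument for $Y_\nu$ is symmetric.\qed
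\end{proof}

The \emph{rectangle} of an internal node $\nu$ is $I_\nu\times J_\nu$. Let $\Gamma$ be the set of multiples of $2^{1-2m}$ in $[0,1]$. Then $|\Gamma|\leq4^m$, and the corners and centers of all these rectangles are in $\Gamma^2$. A \emph{box} is a product of two open intervals with endpoints in $\Gamma$, so there are at most $2^{8m}$ boxes. A node is \emph{in} a box if its rectangle is contained in that box. For intervals, $I<I'$ means that all points of $I$ are smaller than all points of $I'$. We write $I\times J\nearrow I'\times J'$ if $I<I'$ and $J<J'$, and $I\times J\searrow I'\times J'$ if $I<I'$ and $J>J'$.

\begin{claimlabelled}\label{colors}
Let $u\prec v\prec w$ be leaves, $\nu=u\wedge v$, and $\nu'=v\wedge w$.
\begin{enumerate}
\item If $\nu$ is above $\nu'$, then $\chi(u,v,w)$ is $\cM$ when $I_\nu<I_{\nu'}$, and $\cN$ when $I_\nu>I_{\nu'}$.
\item If $\nu'$ is above $\nu$, then $\chi(u,v,w)$ is $\cM$ when $J_\nu<J_{\nu'}$, and $\cN$ when $J_\nu>J_{\nu'}$.
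\end{enumerate}
\end{claimlabelled}

\begin{proof}
In the first case, $u\wedge w=\nu$ and $X_\nu\subset X_{\nu'}$. By (\ref{eq:gaps}), $u$ lies in $I_\nu$ and $v$ lies in $I_{\nu'}$ with respect to $<_w$. If these gaps are disjoint, then an element of $X_\nu$ separates $u$ from $v$, and (\ref{eq:mono}) gives the color. In the second case, argue in the same way with $<_u$.\qed
\end{proof}

\noindent\emph{A random path.}
Walk from the top node to a leaf, choosing each child by a fair coin. Put $w_1=f(s,s)+11km$ and $w_2=10\ell m$. Consider the following events.
\begin{description}
\item[$E_1$:] Some horizontal or vertical line with coordinate in $\Gamma$ meets the rectangles of at least $20m$ nodes of the path.
\item[$E_2$:] There are boxes $P_1\nearrow\dots\nearrow P_k$ such that the path has at least $w_1$ nodes in each.
\item[$E_3$:] There are boxes with $P_1\searrow\dots\searrow P_\ell$ or $P_\ell\searrow\dots\searrow P_1$, such that the path has $w_2$ nodes in $P_1$, then $w_2$ later nodes in $P_2$, and so on up to $P_\ell$.
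\end{description}

\begin{claimlabelled}\label{events}
Each of $E_1,E_2,E_3$ has probability less than $1/3$.
\end{claimlabelled}

\begin{proof}
For $E_1$, fix $z\in\Gamma$. Each right turn at a node with $z\in I_\nu$ halves the gap containing $z$. By Claim~\ref{depth}, there are at most $2m$ such turns. The probability of at most $2m$ heads in $20m$ tosses is at most $4^m(3/4)^{20m}$. The same applies to $J_\nu$ and left turns. Hence $\Pr(E_1)\leq2\cdot16^m(3/4)^{20m}<1/3$.

For $E_2$, fix the boxes, and let $Z$ be the set of leaves whose paths have at least $w_1$ nodes in each of them. For $0\leq i\leq k$, call a set of leaves \emph{$i$-admissible} if the lowest common ancestor of any two of them is in one of $P_1,\dots,P_i$. For a leaf $v$, let $\alpha_i(v)$ be the largest size of an $i$-admissible $\cM$-clique with maximum $v$. Let $\beta_i(v)$ be the largest size of an $i$-admissible $\cN$-clique with minimum $v$. (Such labels are familiar from proofs of the cups--caps theorem \cite{ms}.) All these labels are constant on some $Z'\subset Z$ with $|Z'|\geq|Z|/m^{2k}$.

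Suppose that $|Z'|2^{w_1-D}\geq2^{f(s,s)}$, and fix $i\geq1$. At every internal node that is not in $P_i$, delete one of its two subtrees at random. Each leaf of $Z'$ survives with probability at least $2^{w_1-D}$. So $Z'$ has a subset of size at least $2^{f(s,s)}$ whose pairwise lowest common ancestors are all in $P_i$. This subset contains an $\cM$- or $\cN$-clique $K$ of size $s$. We now apply Claim~\ref{colors} and Lemma~\ref{glue}. If $K$ has color $\cM$, it can be glued to any $(i-1)$-admissible $\cM$-clique ending at $\min K$. If $K$ has color $\cN$, it can be glued to any $(i-1)$-admissible $\cN$-clique starting at $\max K$. The union is $i$-admissible, since $u\wedge w\in\{u\wedge v,v\wedge w\}$ whenever $u\prec v\prec w$. In both cases, $\alpha_i+\beta_i\geq\alpha_{i-1}+\beta_{i-1}+s-1$ on $Z'$. Summing over $i$ gives $\alpha_k+\beta_k>2m$, which is impossible. Therefore $|Z|2^{-D}<m^{2k}2^{-11km}$. A union bound over the boxes gives $\Pr(E_2)\leq2^{8km}m^{2k}2^{-11km}<1/3$.

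For $E_3$, again fix the boxes. Call every node \emph{$(\ell+1)$-rich}. For $i\leq\ell$, call a node \emph{$i$-rich} if it, or one of its descendants, is in $P_i$ and has two $(i+1)$-rich children. Suppose that the top node is $1$-rich. Then there are $2^\ell\geq m$ leaves spanning a subdivided complete binary tree whose $i$-th level of branching nodes is in $P_i$. By Claim~\ref{colors}, these leaves form an $\cM$-clique if $P_1\searrow\dots\searrow P_\ell$, and an $\cN$-clique in the other case. So the top node is not $1$-rich.

Divide the walk into consecutive phases, where phase $i$ ends upon leaving the $w_2$-th node in $P_i$ met during that phase. If all $\ell$ phases are completed, then some phase $i$ starts at a node that is not $i$-rich and ends at a node that is $(i+1)$-rich. Each of the $w_2$ nodes in $P_i$ met in that phase has at most one $(i+1)$-rich child. The walk must choose that child every time, because richness passes to ancestors. For a given $i$, this has probability at most $2^{-w_2}$. Hence $\Pr(E_3)\leq2^{8\ell m}\ell\,2^{-10\ell m}<1/3$.\qed
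\end{proof}

\noindent\emph{Counting the nodes.}
Fix a path for which none of the three events occurs, and consider only its $D$ internal nodes. Put $t=\ell^2$. We first note that
\begin{equation}\label{eq:anti}
\text{there are no boxes $P_1\searrow\dots\searrow P_t$ with at least $tw_2$ nodes in each.}
\end{equation}
Otherwise, follow the path until one of these boxes has been visited $w_2$ times. Retire that box, reset all counts, and repeat with the remaining boxes. Each round uses at most $w_2$ nodes of any remaining box, so all $t$ boxes are retired. The order of retirement has a monotone subsequence of length $\ell$, which gives $E_3$.

Put $h=4kt$. Using vertical lines through suitable centers of rectangles, cut the unit square into at most $h$ open columns, each containing the centers of at most $D/h$ nodes. Form rows in the same way. Since $E_1$ fails, all but at most $40hm$ nodes are in cells of this grid. There are three kinds of cells.
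\begin{enumerate}
\item Cells with fewer than $tw_2$ nodes have at most $h^2tw_2$ nodes in total.
\item By (\ref{eq:anti}), each descending diagonal of the grid has fewer than $t$ of the other cells. So those among them with fewer than $w_1$ nodes have at most $2htw_1$ nodes in total.
\item Among the remaining cells, take a maximal family in distinct rows and distinct columns. It has no $\nearrow$-chain of length $k$, since $E_2$ fails, and no $\searrow$-chain of length $t$. So it has fewer than $kt$ members. Their rows and columns cover all remaining cells, which thus have at most $2ktD/h=D/2$ nodes in total.
\end{enumerate}
Altogether,
\[
D/2\leq40hm+h^2tw_2+2htw_1\leq408\,\ell^7\bigl(k^2m+kf(s,s)\bigr).
\]
This contradicts the choice of $D$, and Lemma~\ref{diag} follows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{xmono}]
Add a root at infinity, and join it to each vertex by a downward vertical ray. The result is a simple drawing on the sphere, and we may take $\prec$ to order the vertices by their $x$-coordinates, in one direction or the other. An edge can only cross the rays of vertices between its endpoints, so the original vertex set is monotone. Now apply Lemmas~\ref{diag} and~\ref{known}.\qed
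\end{proof}

\section{Finding a Convex or Twisted Graph}\label{sec:main}

Theorem~\ref{main} is the case $m_1=m_2$ of the following statement. For comparison, the corresponding theorem of \cite{sz} requires $\log n>9(m_1m_2)^2\log m_1\log m_2$.

\begin{theorem}\label{main2}
There are absolute constants $C,c>0$ with the following property. If $m_1,m_2\geq3$ and
\[
\log n\geq C\left(m_1m_2+m_1^{2-c}\right),
\]
then any complete simple topological graph on $n$ vertices has a subgraph weakly isomorphic to $C_{m_1}$ or $T_{m_2}$.
\end{theorem}

\begin{proof}
Call a vertex set \emph{$p$-free} if it has no $\cM$-clique of size $p$, no $\cN$-clique of size $m_1$, and no $\cL$- or $\cR$-clique of size $m_2$. Let $g(p)$ be the logarithm of the least $n$ such that no set of $n$ vertices, in any $G$, is $p$-free. By Lemma~\ref{known}, it suffices to show that $g(m_1)=O(m_1m_2+m_1^{2-c})$.

The idea is to bound the size of a set by the product of the sizes of four subsets, one for each color. Two of them are small by Lemma~\ref{LR} and Section~\ref{sec:mono}. In the other two, the sizes of the largest $\cM$-cliques add up, which allows an induction. For a vertex $y$ and a color $a$, a \emph{$(y,a)$-set} is a set $U\succ y$ with $\chi(y,u,v)=a$ for all $u\prec v$ in $U$.

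\begin{claimlabelled}\label{product}
Every $p$-free set $S\succ y$ contains a $(y,\cR)$-set $S_1$ and a $(y,\cM)$-set $S_2$ with
\[
|S|\leq|S_1|\,|S_2|\cdot2^{f(p,m_1)+2m_2}.
\]
\end{claimlabelled}

\begin{proof}
There are $S^+,S^-\subset S$, increasing and decreasing at $y$ respectively, with $|S|\leq|S^+||S^-|$. Together with $y$, the pairs of $S^+$ have color $\cM$ or $\cR$. Those of color $\cR$ form a partial order by Lemma~\ref{four}(3). Hence $|S^+|\leq|S_1||S_2|$ for a chain $S_1$ and an antichain $S_2$. Likewise, by Lemma~\ref{four}(2), $|S^-|$ is at most the product of the sizes of a $(y,\cL)$-set and a $(y,\cN)$-set. The first has only triples of colors $\cL$ and $\cR$, so its size is less than $4^{m_2}$ by Lemma~\ref{LR}. The second is monotone by Lemma~\ref{four}(1), so its size is less than $2^{f(p,m_1)}$.\qed
\end{proof}

\begin{claimlabelled}\label{three}
We have $g(3)\leq8m_2+\log m_1+1$.
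\end{claimlabelled}

\begin{proof}
Let $V$ be a $3$-free set of size $n\geq4^{m_2}$. For $y\prec w$ in $V$, let $S$ be the set of vertices $v\in V$ between them with $\chi(y,v,w)=\cN$. Since $V$ has no triple of color $\cM$, Lemma~\ref{four}(4) shows that $\chi(y,u,v)\notin\{\cM,\cR\}$ for all $u\prec v$ in $S$. As $f(3,m_1)\leq\log m_1$, Claim~\ref{product} gives $|S|\leq m_14^{m_2}$. So $V$ has at most $n^2m_14^{m_2}$ triples of color $\cN$. On the other hand, any $4^{m_2}$ vertices of $V$ contain such a triple by Lemma~\ref{LR}, so there are at least $(n/4^{m_2})^3$ of them. Hence $n\leq m_14^{4m_2}$.\qed
\end{proof}

\begin{claimlabelled}\label{recursion}
For integers $k\geq1$ and $p\geq3k$, we have
\[
g(p)\leq\frac pk\bigl(4g(3k)+f(p,m_1)+2m_2+\log p\bigr).
\]
\end{claimlabelled}

\begin{proof}
Put $E=3g(3k)+f(p,m_1)+2m_2+\log p$. We show by induction on $j\geq k$ that, if $V$ is a nonempty $p$-free set whose $\cM$-cliques have size at most $j+1$, then
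\begin{equation}\label{eq:ind}
\log|V|\leq\frac jk\bigl(g(3k)+E\bigr)-E.
\end{equation}
Since $E\geq1$, the case $j=p-2$ gives the claim. Let $n_0=2^{g(3k)}$. If $|V|<n_0$, then (\ref{eq:ind}) holds. This covers all $j<2k$, because $V$ is then $3k$-free.

Suppose that $j\geq2k$ and $|V|\geq n_0$. Lemma~\ref{insert} with $s=1$ gives $K^-\prec S\prec K^+$, with $|K^-|,|K^+|\geq k$ and $|S|\geq|V|/n_0^3$, such that $K^-\cup\{v\}\cup K^+$ is an $\cM$-clique for every $v\in S$. Let $y=\max K^-$. For $v\in S$, let $K_v\subset S$ be a largest $\cM$-clique that has maximum $v$ and is a $(y,\cR)$-set. Choose an integer $a\geq0$ and $S'\subset S$ with $|S'|\geq|S|/p$, such that $|K_v|=a+1$ for all $v\in S'$.

Let $K\subset V$ be any $\cM$-clique that is a $(y,\cM)$-set and has its minimum $v$ in $S'$. By Lemma~\ref{four}(4), we have $\chi(u,v,w)=\cM$ for all $u\in K_v\setminus\{v\}$ and $w\in K\setminus\{v\}$. So $K_v\cup K$ is an $\cM$-clique by Lemma~\ref{glue}, and
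\begin{equation}\label{eq:add}
a+|K|\leq j+1.
\end{equation}
The choice $K=\{v\}\cup K^+$ shows that $a\leq j-k$. Thus $j_1=\max\{a,k\}$ and $j_2=j-j_1$ both lie between $k$ and $j-k$.

Apply Claim~\ref{product} to $S'$ to obtain $S_1$ and $S_2$. The $\cM$-cliques in $S_1$ have size at most $a+1\leq j_1+1$. An $\cM$-clique $K\subset S_2$ satisfies (\ref{eq:add}). It also satisfies $k+|K|\leq j+1$, since Lemma~\ref{glue} applies to $K^-$ and $\{y\}\cup K$. Hence $|K|\leq j_2+1$. By the induction hypothesis,
\[
\log|V|\leq E+\log|S_1|+\log|S_2|\leq E+\frac{j_1+j_2}k\bigl(g(3k)+E\bigr)-2E,
\]
which is (\ref{eq:ind}).\qed
\end{proof}

We apply Claim~\ref{recursion} twice. Let $C_0$ be the constant from Lemma~\ref{offdiag}, and put $c=1/(8C_0)$ and $k=\lceil m_1^{2c}\rceil$. That lemma gives $f(3k,m_1)=O(m_1^{3/4})$. Claim~\ref{recursion}, with $(3k,1)$ in place of $(p,k)$, and Claim~\ref{three} yield
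\[
g(3k)=O\bigl(k(m_2+m_1^{3/4})\bigr).
\]
If $m_1<3k$, then $m_1$ is bounded, and $g(m_1)\leq g(3k)=O(m_2)$. Otherwise, Lemma~\ref{diag} gives $f(m_1,m_1)=O(m_1^{1+c})$, and Claim~\ref{recursion} with $p=m_1$ yields
\[
g(m_1)\leq\frac{m_1}k\cdot O\bigl(k(m_2+m_1^{3/4})+m_1^{1+c}\bigr)=O\bigl(m_1m_2+m_1^{2-c}\bigr).
\]
Theorem~\ref{main2} follows.\qed
\end{proof}

\section{A Matching Construction}\label{sec:construction}

Theorem~\ref{tight} follows from the next result by taking $t=h=\lceil\sqrt{\log n}\,\rceil$ and deleting surplus vertices.

\begin{theorem}\label{tight2}
For all positive integers $t$ and $h$, there is a complete simple topological graph on $2^{th}$ vertices with no subgraph weakly isomorphic to $C_{6t+3}$ or $T_{12(t+h)}$.
\end{theorem}

We recognize $C_m$ and $T_m$ by their rotations. Weakly isomorphic complete simple topological graphs have equal or inverse rotation systems \cite{gioan,kyncl09}. This has the following consequence (see \cite[Sections 2 and 3.5]{kyncl13}).

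\begin{lemma}\label{rotations}
Let $H$ be a complete simple topological graph.
\begin{enumerate}
\item If $H$ is weakly isomorphic to $C_m$, then all its rotations are restrictions of one cyclic order of its vertices.
\item If $H$ is weakly isomorphic to $T_m$, then its vertices can be numbered so that either the rotation at $u_i$ is $(u_1,\dots,u_{i-1},u_m,u_{m-1},\dots,u_{i+1})$ for every $i$, or it is the inverse of this for every $i$.
\end{enumerate}
\end{lemma}

\noindent The property of the numbering in part 2 is preserved by reversing it and by passing to a subset. We build our drawing by the standard operation of duplicating a vertex.

\begin{lemma}\label{twin}
Let $v$ be a vertex of a complete simple topological graph, and choose an angle between consecutive edges at $v$. Then $v$ can be replaced by two vertices $v',v''$ so that the drawing stays complete and simple, and the following holds. In the rotation at every other vertex, $v$ is replaced by $v',v''$ in this order. The rotation at each of $v',v''$ is the old rotation at $v$, with the other new vertex inserted at the chosen angle.
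\end{lemma}

\begin{proof}
After an orientation-preserving homeomorphism, the drawing meets a small disk centered at $v$ only in radii. Erase these radii. Place two new vertices on the boundary arc that corresponds to the chosen angle, and join them by a chord. For every old edge $vw$, replace the part outside the disk by two close parallel arcs that meet only at $w$. Join their ends on the circle to the two new vertices by two disjoint chords.

Two new edges can cross only inside the disk, where they are chords. A new edge crosses a remaining old edge exactly when the edge it follows did. So the drawing is simple. The rotations at the new vertices are as stated. Each new vertex receives the parallel arc on the same side for every $w$, so the two vertices appear in the same order in all other rotations. We name them $v',v''$ in this order.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{tight2}]
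Let $c(1),\dots,c(th)$ be the sequence $1,2,\dots,t$ repeated $h$ times. Each step of a weakly monotone subsequence either changes the value or moves to a later repetition. So such a subsequence has length at most $t+h-1$.

As in the stepping-up construction \cite{ehr}, our vertices are binary strings, and $\delta(v,w)$ denotes the first position at which $v$ and $w$ differ. Let $v(i)$ be the $i$-th bit of $v$, and call $B_i(v)=\{w\neq v:\delta(v,w)=i\}$ a \emph{block} of $v$. For $0\leq d\leq th$, we construct a complete simple topological graph $G_d$ on $\{v_0\}\cup\{0,1\}^d$, in which $\prec$ is the lexicographic order and each order $<_v$ is as follows.
\begin{enumerate}
\item[(a)] Every block of $v$ is an interval of $<_v$ and is increasing at $v$.
\item[(b)] If $c(i)<c(j)$, then $B_i(v)$ comes before $B_j(v)$.
\item[(c)] Among the blocks with a given value of $c(i)$, those with $v(i)=0$ come first, by increasing $i$. They are followed by those with $v(i)=1$, by decreasing $i$.
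\end{enumerate}
The graph $G_0$ is a single edge. To obtain $G_d$ from $G_{d-1}$, apply Lemma~\ref{twin} to each string $v$ in turn, replacing it by $v'=v0$ and $v''=v1$. Use the angle right after the initial part of the rotation that consists of $v_0$, the blocks with $c(i)<c(d)$, and the blocks with $c(i)=c(d)$ and $v(i)=0$. For both $v0$ and $v1$, this is where (b) and (c) require the new one-element block $B_d$ to be. The duplications of other vertices preserve (a)--(c). Let $G=G_{th}$. We show that $G-v_0$ is the desired graph.

Let $K$ be a set of $m\geq2$ strings. Split $K$ by the first position at which its members do not all agree. Let $U$ be a part with $|U|\geq m/2$, and let $z$ belong to the other part. Then $U$ lies in one block of $z$, so $U$ is increasing at $z$.

\begin{claimlabelled}
If $K$ induces a subgraph weakly isomorphic to $C_m$, then $m\leq6t+2$.
\end{claimlabelled}

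\begin{proof}
Write $U=\{u_1\prec\dots\prec u_s\}$. The rotation at $z$ shows that the cyclic order of Lemma~\ref{rotations} restricts to $(u_1,\dots,u_s)$. So on $U\setminus\{u_i\}$, the order $<_{u_i}$ is a cyclic shift of $\prec$.

Let $d_i=\delta(u_i,u_{i+1})$, and call an index $1<i<s$ a \emph{break} if $c(d_{i-1})\geq c(d_i)$. We have $u_i(d_{i-1})=1$ and $u_i(d_i)=0$. At a break, (b) and (c) therefore give $u_{i+1}<_{u_i}u_{i-1}$, so the order $<_{u_i}$ must be $u_{i+1},\dots,u_s,u_1,\dots,u_{i-1}$. Three breaks $i<j<k$ would give
\[
u_j<_{u_i}u_k,\qquad u_k<_{u_j}u_i,\qquad u_i<_{u_k}u_j,
\]
which is not a row of the table in Observation~\ref{table}. Hence $c(d_1),\dots,c(d_{s-1})$ consists of at most three strictly increasing runs, and $m/2\leq s\leq3t+1$.\qed
\end{proof}

\begin{claimlabelled}
If $K$ induces a subgraph weakly isomorphic to $T_m$, then $m<12(t+h)$.
\end{claimlabelled}

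\begin{proof}
Number $K$ as in Lemma~\ref{rotations}. Within $K$, the rotation at $z$ consists of at most two arcs on which the numbering is monotone. So $(U,\prec)$ consists of at most three intervals on which it is monotone. Let $u_1\prec\dots\prec u_s$ be the longest one. Then $s\geq m/6$, and the rotations within this set are as in Lemma~\ref{rotations}(2). In particular, either the rotation at $u_1$ is $(u_s,\dots,u_2)$, or the rotation at $u_s$ is $(u_{s-1},\dots,u_1)$. Let $v$ be $u_1$ or $u_s$ accordingly.

The order $<_v$ cuts this cyclic order in one place. Hence there are $r\geq(s-1)/2$ vertices with $w_1<_v\dots<_vw_r$ and $w_1\succ\dots\succ w_r$, all on the same side of $v$ in $\prec$. By (a), they lie in distinct blocks of $v$. Since $\prec$ is lexicographic, the positions $\delta(v,w_i)$ are then strictly monotone in $i$. By (b), the values $c(\delta(v,w_i))$ are weakly increasing in $i$. We obtain a weakly monotone subsequence of $c$ of length $r$. Therefore $r\leq t+h-1$, and $m\leq6s<12(t+h)$.\qed
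\end{proof}

The two claims prove Theorem~\ref{tight2}.\qed
\end{proof}

\section{Concluding Remarks}

Let $n(m_1,m_2)$ be the least number of vertices that forces a complete simple topological graph to contain $C_{m_1}$ or $T_{m_2}$, up to weak isomorphism. Theorem~\ref{main2}, together with Theorem~\ref{tight2} for $t=\lfloor m_1/24\rfloor$ and $h=\lfloor m_2/24\rfloor$, shows that
\[
n(m_1,m_2)=2^{\Theta(m_1m_2)}\qquad\text{whenever }24\leq m_1\leq m_2.
\]
We have not tried to optimize the constants. Our bounds do not match when $m_1$ is much larger than $m_2$, and it would be interesting to settle that range.

For $x$-monotone drawings, point sets show that the exponent in Theorem~\ref{xmono} is best possible. We expect that the error term can be removed.

\begin{conjecture}
In any complete simple topological graph on $n$ vertices whose edges are $x$-monotone, some $m\geq\Omega(\log n)$ vertices induce a subgraph weakly isomorphic to $C_m$.
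\end{conjecture}

\begin{thebibliography}{99}

\bibitem{bps} Balogh, J., Parada, I., Salazar, G.: The unavoidable drawings of complete multipartite graphs. arXiv:2509.20625 (2025)

\bibitem{ehr} Erd\H os, P., Hajnal, A., Rado, R.: Partition relations for cardinal numbers. Acta Math. Acad. Sci. Hungar. \textbf{16}, 93--196 (1965)

\bibitem{er} Erd\H os, P., Rado, R.: Combinatorial theorems on classifications of subsets of a given set. Proc. London Math. Soc. (3) \textbf{2}, 417--439 (1952)

\bibitem{es} Erd\H os, P., Szekeres, G.: A combinatorial problem in geometry. Compositio Math. \textbf{2}, 463--470 (1935)

\bibitem{fpss} Fox, J., Pach, J., Sudakov, B., Suk, A.: Erd\H os--Szekeres-type theorems for monotone paths and convex bodies. Proc. London Math. Soc. \textbf{105}, 953--982 (2012)

\bibitem{gioan} Gioan, E.: Complete graph drawings up to triangle mutations. Discrete Comput. Geom. \textbf{67}, 985--1022 (2022)

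\bibitem{HM} Harborth, H., Mengersen, I.: Drawings of the complete graph with maximum number of crossings. Congr. Numer. \textbf{88}, 225--228 (1992)

\bibitem{kstz} Keszegh, B., Suk, A., Tardos, G., Zeng, J.: Unavoidable patterns and plane paths in dense topological graphs. In: SoCG 2026. LIPIcs, vol.~367, article 63 (2026)

\bibitem{kyncl09} Kyn\v cl, J.: Enumeration of simple complete topological graphs. European J. Combin. \textbf{30}, 1676--1685 (2009)

\bibitem{kyncl13} Kyn\v cl, J.: Improved enumeration of simple topological graphs. Discrete Comput. Geom. \textbf{50}, 727--770 (2013)

\bibitem{ms} Moshkovitz, G., Shapira, A.: Ramsey theory, integer partitions and a new proof of the Erd\H os--Szekeres theorem. Adv. Math. \textbf{262}, 1107--1129 (2014)

\bibitem{pst} Pach, J., Solymosi, J., T\'oth, G.: Unavoidable configurations in complete topological graphs. Discrete Comput. Geom. \textbf{30}, 311--320 (2003)

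\bibitem{sz} Suk, A., Zeng, J.: Unavoidable patterns in complete simple topological graphs. Discrete Comput. Geom. \textbf{73}, 79--91 (2025). arXiv:2204.04293

\bibitem{wz} Weinberger, A., Zeng, J.: What induces plane structures in complete graph drawings? arXiv:2603.05208 (2026)

\end{thebibliography}

\end{document}
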